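\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Resolvability in products of two spaces of equal cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show the following.

I. Two isodyne spaces of cardinality $\omega_n$, $1\le n<\omega$, always have a maximally resolvable product. No separation axiom is needed, and $\omega_n$ may be replaced by any successor cardinal below the first weakly inaccessible.

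II. If $\aleph_\omega$ is a strong limit cardinal, then two Hausdorff isodyne spaces of cardinality $\aleph_\omega$ always have an $\omega$-resolvable product. The same holds for every strong limit cardinal $\aleph_{\alpha+\omega}$.

III. Modulo infinitely many measurable cardinals, it is consistent with GCH that two zero-dimensional Hausdorff isodyne spaces of cardinality $\aleph_\omega$ have a product which is not $\omega_1$-resolvable. So I does not extend to $\aleph_\omega$, and the conclusion of II is best possible.
\end{abstract}

\maketitle

\section{Introduction}

For a cardinal $\tau$, a space $X$ is $\tau$-{\it resolvable} iff it has a disjoint family of $\tau$ dense subsets. Equivalently, some function $X\to\tau$ takes all values on each nonempty open set. We write $\Delta(X)$ for the least cardinality of a nonempty open set. The space $X$ is {\it maximally resolvable} iff it is $\Delta(X)$-resolvable, and {\it isodyne} iff $\Delta(X)=|X|$.

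V.I.~Malykhin observed that infinite isodyne spaces have $2$-resolvable squares \cite{Malykhin1973}. The question whether $2$ can be increased appears in \cite{Pavlov2007,JSS2023}. A.~Lipin obtained $\omega$-resolvability for products of two countable Hausdorff spaces without isolated points \cite{Lipin2025a}, and then for products of two regular isodyne spaces of cardinality $\omega_1$ and of $n+2$ Hausdorff isodyne spaces of cardinality $\omega_n$ \cite{Lipin2025b}. For two isodyne factors of cardinality $\mu^+$ he proved maximal resolvability assuming $2^\mu=\mu^+$ \cite{Lipin2025a}.

We first note that for uncountable $\omega_n$ two factors suffice, separation axioms can be dropped, and the product is maximally resolvable in ZFC (Theorem \ref{TSucc}). This contains both theorems of \cite{Lipin2025b} for uncountable spaces. It is a short deduction from deep colorings of Moore, Shelah, Todorcevic and Rinot.

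Our main work concerns the next cardinal. If $\aleph_\omega$ is a strong limit, then colorings of this kind do not exist on it, even with three colors \cite{Lipin2025a}. Nevertheless, in this very case Hausdorff factors have an $\omega$-resolvable product (Theorem \ref{TSing}). Consistently, nothing more can be said, however many factors are multiplied (Theorem \ref{TSharp}). Thus $\aleph_\omega$ is the first cardinality at which maximal resolvability of a product of two Hausdorff isodyne spaces of equal size can fail. We were not able to remove the strong limit assumption from Theorem \ref{TSing}, though it is not needed in the absence of inner models with measurable cardinals (Corollary \ref{CNoNarrow}).

\section{Preliminaries}

All spaces and subspaces are nonempty, and all isodyne spaces are infinite. Four known facts will be used.

\begin{proposition}[Ceder, \cite{Ceder1964}]\label{PCeder}
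A space is $\tau$-resolvable as soon as each of its nonempty open sets has a $\tau$-resolvable subspace.
\end{proposition}

So, if the assumptions on $X$ and $Y$ pass to open subspaces, it is enough to find one $\tau$-resolvable subspace of $X\times Y$.

\begin{theorem}[Illanes, Bhaskara Rao, \cite{Illanes1996,BhaskaraRao2019}]\label{TIBR}
Let $\cf\tau=\omega$. A space which is $\mu$-resolvable for all $\mu<\tau$ is $\tau$-resolvable.
\end{theorem}

\begin{proposition}[Lipin, \cite{Lipin2025b}]\label{PStep}
A space $X$ is $\omega$-resolvable if there is $\varphi:X\to\omega$ such that each neighborhood of each point $x$ contains a point $y$ with $\varphi(y)=\varphi(x)+1$.
\end{proposition}

An ultrafilter $u$ on a set $Y$ is {\it uniform} iff all its members have cardinality $|Y|$. It is $\theta$-{\it decomposable} iff there is $g:Y\to\theta$ with $|g[E]|=\theta$ for all $E\in u$.

\begin{theorem}[Kunen, Prikry, \cite{KP1971}]\label{TKP}
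If $\theta$ is regular, then every $\theta^+$-decomposable ultrafilter is $\theta$-decomposable.
\end{theorem}

\section{Resolvability in products of spaces of successor cardinality}

\begin{definition}
Let $\theta$ and $\tau$ be infinite cardinals. We say that:
\begin{itemize}
\item a coloring $c:\theta\times\theta\to\tau$ is {\it thick} iff $c[A\times B]=\tau$ for all $A,B\subseteq\theta$ of cardinality $\theta$;
\item a function $f$ from a space $X$ to $\theta$ is {\it large} iff $|f[U]|=\theta$ for all nonempty open $U\subseteq X$.
\end{itemize}
\end{definition}

The first term follows \cite{Lipin2025a}. Thick colorings are provided by the partition relation $\theta\nrightarrow[\theta;\theta]^2_\tau$, about which the following is known.

\begin{theorem}[Moore, Rinot, Shelah, Todorcevic]\label{TColor}
Let $\mu$ be an infinite cardinal. There is a thick coloring $\mu^+\times\mu^+\to\tau$ in each of these cases:
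\begin{enumerate}
\item[{\rm(a)}] $\mu$ is regular and $\tau=\mu^+$;
\item[{\rm(b)}] $\mu$ is singular and $\tau=\cf\mu$;
\item[{\rm(c)}] $\mu$ is singular, $\mu$ is not a limit of weakly inaccessible cardinals, and $\tau=\mu^+$.
\end{enumerate}
\end{theorem}

Case (a) is due to Moore \cite{Moore2006} for $\mu=\omega$ and to Shelah for $\mu>\omega$; a uniform proof is in \cite{RT2013}. Case (b) is in \cite{Shelah1994}. As for (c), a singular $\mu$ satisfies $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ whenever $\nu\nrightarrow[\nu]^2_\nu$ for all sufficiently large regular $\nu<\mu$ (Shelah and Todorcevic, see \cite{Eisworth2010}). By (a) and induction this applies to every $\mu$ as in (c). By \cite[Theorem 1]{Rinot2012}, for singular $\mu$ this relation is equivalent to $\mu^+\nrightarrow[\mu^+;\mu^+]^2_{\mu^+}$.

\begin{proposition}\label{PLarge}
If $f:X\to\theta$ and $g:Y\to\theta$ are large and $c:\theta\times\theta\to\tau$ is thick, then $X\times Y$ is $\tau$-resolvable.
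\end{proposition}
\begin{proof}
The function $(x,y)\mapsto c(f(x),g(y))$ maps each nonempty open set $U\times V$ onto $c[f[U]\times g[V]]=\tau$.
\end{proof}

\begin{theorem}\label{TSucc}
Suppose $X$ and $Y$ are isodyne spaces and $\cf|X|=\cf|Y|=\mu^+$. Then $X\times Y$ is $\omega$-resolvable. It is $\mu^+$-resolvable if $\mu$ is not a singular limit of weakly inaccessible cardinals. In particular, it is maximally resolvable if $|X|=|Y|=\omega_n$ and $1\le n<\omega$.
\end{theorem}
\begin{proof}
Take $f:X\to\mu^+$ whose fibers have cardinality less than $|X|$. Fewer than $\mu^+$ fibers cannot cover a set of cardinality $|X|$, so $f$ is large. Do the same for $Y$, and apply Theorem \ref{TColor} and Proposition \ref{PLarge}.
\end{proof}

This answers in the affirmative the question from \cite{Lipin2025b} on two spaces of cardinality $\omega_2$.

\section{Resolvability in products of spaces of cardinality $\aleph_{\alpha+\omega}$}

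In this section $\alpha$ is a fixed ordinal, $\kappa=\aleph_{\alpha+\omega}$ and $\theta_n=\aleph_{\alpha+n+2}$ for $n<\omega$. Each $\theta_n$ is the successor of a regular cardinal, so we can fix thick colorings $c_n:\theta_n\times\theta_n\to\theta_n$.

There are two mechanisms. If sufficiently decomposable ultrafilters converge in one of the factors, we assemble the colorings $c_n$ into one. Otherwise we use the Hausdorff property to reduce the problem to finite sets of natural numbers.

\begin{definition}
A space $X$ is called:
\begin{itemize}
\item {\it layered} iff there is a disjoint family $\mathcal B$ of subsets of $X$ such that for every nonempty open $U$ and every $m<\omega$ there are $n\ge m$ and $B\in\mathcal B$ with $|B\cap U|=|B|=\theta_n$;
\item {\it wide} iff there are functions $g_n:X\to\theta_n$ such that every nonempty open $U$ satisfies $|g_n[U]|=\theta_n$ for all but finitely many $n$.
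\end{itemize}
\end{definition}

\begin{proposition}\label{PLayeredWide}
If $X$ is layered and $Y$ is wide, then $X\times Y$ is $\kappa$-resolvable.
\end{proposition}
\begin{proof}
Let $\mathcal B$ and $g_n:Y\to\theta_n$ be the witnesses. For each $n$ and each $B\in\mathcal B$ of cardinality $\theta_n$, fix a bijection $e_B:B\to\theta_n$ and put
$$c(x,y)=c_n(e_B(x),g_n(y))\quad\text{for }(x,y)\in B\times Y.$$
Put $c=0$ elsewhere. Let $U\times V$ be a nonempty open set and $\xi<\kappa$. Take $m$ such that $\xi<\theta_m$ and $|g_n[V]|=\theta_n$ for all $n\ge m$. There are $n\ge m$ and $B\in\mathcal B$ with $|B\cap U|=|B|=\theta_n$. As $c_n$ is thick, $c$ takes the value $\xi$ on $(B\cap U)\times V$.
\end{proof}

The next proof turns a long descent into a point-finite family. This device comes from the theory of nonregular ultrafilters; compare the least function lemma of Donder \cite{Donder1988}, reproduced in \cite{Usuba2025}.

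\begin{lemma}\label{LDescent}
Suppose $X$ is an isodyne space of cardinality $\kappa$ and no open subspace of $X$ is layered. Then for every $n<\omega$ there is a large function $X\to\theta_n$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a partition of $X$ into fewer than $\kappa$ nonempty sets, each of cardinality less than $\kappa$. We claim that there is a dense set $D\subseteq X$ such that
\begin{equation}\label{EDrop}
|B\cap D|<|B|\quad\text{for all }B\in\mathcal P.
\end{equation}

Call a nonempty open set $U$ {\it thin} iff there is $m(U)<\omega$ such that $|B\cap U|<\theta_k$ whenever $k\ge m(U)$, $B\in\mathcal P$ and $|B|=\theta_k$. Every nonempty open $W$ contains a thin set, for otherwise the family $\{B\cap W:B\in\mathcal P\}$ shows that $W$ is layered. Hence there is a disjoint family $\{U_\xi:\xi<\nu\}$ of thin sets with dense union, where $\nu\le\kappa$.

If $B\in\mathcal P$ and $|B|=\theta_{k+1}$, denote
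$$B^*=\bigcup\{B\cap U_\xi:\xi<\min(\nu,\theta_k),\ m(U_\xi)\le k\}.$$
Then $|B^*|\le\theta_k$. For all other $B\in\mathcal P$ put $B^*=\emptyset$. The set $D=\bigcup_{B\in\mathcal P}B^*$ satisfies (\ref{EDrop}).

Given $\xi<\nu$, take $k\ge m(U_\xi)$ with $\xi<\theta_k$. Then $B\cap U_\xi\subseteq D$ for every $B\in\mathcal P$ of cardinality greater than $\theta_k$. Therefore $|U_\xi\setminus D|\le|\mathcal P|\cdot\theta_k<\kappa$. Since $X$ is isodyne, $D$ is dense in $U_\xi$. This proves the claim.

Now fix a countable partition $\mathcal P_0$ of $X$ into sets of cardinality less than $\kappa$. We choose dense sets $D_\beta$ by recursion on $\beta<\theta_n$. Let $\mathcal P_\beta$ be the partition in which two points are together iff they are together in $\mathcal P_0$ and belong to the same sets $D_\gamma$, $\gamma<\beta$. Let $D_\beta$ be given by the claim for $\mathcal P_\beta$.

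We must check that $|\mathcal P_\beta|<\kappa$. The member of $\mathcal P_\gamma$ containing a given point $x$ shrinks as $\gamma$ grows. By (\ref{EDrop}), its cardinality strictly drops from $\gamma$ to $\gamma+1$ whenever $x\in D_\gamma$. So $x$ belongs to only finitely many $D_\gamma$. Thus a member of $\mathcal P_\beta$ is determined by a member of $\mathcal P_0$ and a finite subset of $\beta$, and $|\mathcal P_\beta|\le\theta_n$.

For the same reason the whole family $\{D_\beta:\beta<\theta_n\}$ is point-finite. Put $f(x)=\max(\{0\}\cup\{\beta:x\in D_\beta\})$. All $D_\beta$ are dense, so $f$ is unbounded in $\theta_n$ on every nonempty open set. As $\theta_n$ is regular, $f$ is large.
\end{proof}

\begin{lemma}\label{LWide}
If $X$ and $Y$ are isodyne spaces of cardinality $\kappa$ and $Y$ is wide, then $X\times Y$ is maximally resolvable.
\end{lemma}
\begin{proof}
The assumptions pass to open subspaces, so we only need a $\kappa$-resolvable subspace of $X\times Y$. If $X$ has a layered open subspace, use Proposition \ref{PLayeredWide}. Otherwise, by Lemma \ref{LDescent}, $X$ has large functions into all $\theta_n$, and so $X$ is wide too. If now $Y$ has a layered open subspace, use Proposition \ref{PLayeredWide} with the factors interchanged.

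In the remaining case both spaces have large functions into all $\theta_n$. By Proposition \ref{PLarge} the product is $\theta_n$-resolvable for all $n$, and by Theorem \ref{TIBR} it is $\kappa$-resolvable.
\end{proof}

\begin{definition}
An ultrafilter $u$ on a set $Y$ is $m$-{\it narrow} iff for every function $f$ on $Y$ with $|f[Y]|<\kappa$ there is $E\in u$ with $|f[E]|\le\theta_m$. It is {\it narrow} iff it is $m$-narrow for some $m<\omega$.
\end{definition}

\begin{proposition}\label{PNarrow}
Suppose $Y$ is a space of cardinality $\kappa$ and the set $S$ of limits of non-narrow ultrafilters is dense in $Y$. Then $Y$ is wide.
\end{proposition}
\begin{proof}
A non-narrow ultrafilter $u$ is $\theta_n$-decomposable for every $n$. Indeed, let $f$ show that $u$ is not $n$-narrow. The least of the cardinals $|f[E]|$, $E\in u$, is $\theta_k$ for some $k>n$. So $u$ is $\theta_k$-decomposable, and we apply Theorem \ref{TKP} $k-n$ times.

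Hence for all $y\in S$ and $n<\omega$ there is a function $g_{y,n}:Y\to\theta_n$ which is unbounded on every neighborhood of $y$. Write $S$ as an increasing union of sets $S_n$ with $|S_n|<\theta_n$, and put
$$g_n(z)=\sup\{g_{y,n}(z):y\in S_n\}<\theta_n.$$
A nonempty open set $V$ meets $S_n$ for all large $n$, and for these $n$ the set $g_n[V]$ is unbounded in $\theta_n$.
\end{proof}

\begin{corollary}\label{CNoNarrow}
If no uniform ultrafilter on $\kappa$ is narrow, then any two isodyne spaces of cardinality $\kappa$ have a maximally resolvable product. This is the case if there is no inner model with a measurable cardinal.
\end{corollary}
\begin{proof}
Each point of an isodyne space is a limit of a uniform ultrafilter, so Proposition \ref{PNarrow} and Lemma \ref{LWide} apply. If there is no inner model with a measurable cardinal, then all uniform ultrafilters on singular cardinals are regular \cite{Donder1988}. A regular ultrafilter on $\kappa$ is $\theta_n$-decomposable for all $n$, so it is not narrow.
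\end{proof}

We turn to the second mechanism.

\begin{definition}
A space $X$ is {\it branching} iff one can assign a finite set $a(x)\subseteq\omega$ to each $x\in X$ so that for every $x$, every neighborhood $U$ of $x$ and every $k<\omega$ there is $z\in U$ with
$$a(x)\subsetneq a(z)\quad\text{and}\quad\min(a(z)\setminus a(x))>k.$$
\end{definition}

The following proof uses oscillation of finite sets, as in Baumgartner's coloring of pairs of rationals \cite{Baumgartner1986} and in the work of Todorcevic.

\begin{proposition}\label{POsc}
Two branching spaces have an $\omega$-resolvable product.
\end{proposition}
\begin{proof}
For finite $a,b\subseteq\omega$, list $a\triangle b$ in increasing order and cut the list into maximal runs contained in $a$ or in $b$. Denote by $\osc(a,b)$ the number of runs.

Let the assignments $a$ and $b$ show that $X$ and $Y$ are branching, and put $\varphi(x,y)=\osc(a(x),b(y))$. Take a neighborhood $U\times V$ of $(x,y)$ and a number $k$ above all elements of $a(x)\cup b(y)$.

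Suppose $a(x)\triangle b(y)$ is empty or its maximum lies in $b(y)$. Choose $z\in U$ as in the definition. Replacing $x$ by $z$ appends exactly one run, so $\varphi(z,y)=\varphi(x,y)+1$. If the maximum lies in $a(x)$, move $y$ inside $V$ instead. It remains to use Proposition \ref{PStep}.
\end{proof}

\begin{lemma}\label{LBranching}
Suppose $\kappa$ is a strong limit cardinal, $Y$ is a Hausdorff isodyne space of cardinality $\kappa$, and all convergent ultrafilters on $Y$ are narrow. Then $Y$ is branching.
\end{lemma}
\begin{proof}
For each $y\in Y$ fix an ultrafilter $u_y$ which contains all neighborhoods of $y$ and all dense open sets. Write $Y$ as an increasing union of sets $Y_k$ with $|Y_k|\le\theta_k$, and denote
$$S_m=\{y\in Y_m:u_y\text{ is $m$-narrow}\}.$$
The sets $S_m$ cover $Y$.

We claim that for all $m,k<\omega$ there is a closed set $C^m_k$ such that
\begin{equation}\label{EClosed}
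C^m_k\in u_y\ \text{ for all }y\in S_m,\qquad |C^m_k\cap Y_k|\le 2^{2^{\theta_m}}.
\end{equation}
Take a family $\mathcal O$ of at most $\theta_k$ open subsets of $Y$ in which any two distinct points of $Y_k$ have disjoint neighborhoods. For $z\in Y$ put $f(z)=\{O\in\mathcal O:z\in O\}$. Then $|f[Y]|\le2^{\theta_k}<\kappa$. So for each $y\in S_m$ there is $E_y\in u_y$ with $|f[E_y]|\le\theta_m$. Denote $E=\bigcup_{y\in S_m}E_y$ and $C^m_k=\overline E$. Note that $|f[E]|\le\theta_m$.

To count points we argue as in the proof of Posp\'{\i}\v{s}il's inequality. For $z\in\overline E\cap Y_k$ consider the family
$$\mathcal T(z)=\{f[O\cap E]:z\in O\in\mathcal O\}$$
of subsets of $f[E]$. It suffices to show that $\mathcal T$ is injective. Let $z\ne z'$ have disjoint neighborhoods $O,O'\in\mathcal O$, and suppose $\mathcal T(z)=\mathcal T(z')$. Then $f[O\cap E]=f[O''\cap E]$ for some neighborhood $O''\in\mathcal O$ of $z'$. Since $z'\in\overline E$, there is $w\in O'\cap O''\cap E$. Now $f(w)=f(v)$ for some $v\in O$, so $w\in O$. This contradicts $O\cap O'=\emptyset$, and the claim is proved.

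By (\ref{EClosed}), the set $C^m=\bigcap_{k<\omega}C^m_k$ has cardinality at most $2^{2^{\theta_m}}<\kappa$. So its interior is empty. Define
$$h_m(z)=\begin{cases}\min\{k:z\notin C^m_k\},& z\notin C^m;\\ \omega,& z\in C^m.\end{cases}$$
Let $G_m$ be the open set of all points near which $h_m$ is constant and finite. It is dense. Indeed, the least value $k$ of $h_m$ on a nonempty open set $W$ is finite, and $h_m=k$ on the nonempty open set $W\setminus C^m_k$.

Put $\ell_m(y)=k$ if $k<\omega$ and $h_m^{-1}(k)\in u_y$. Put $\ell_m(y)=\omega$ if there is no such $k$. Then:
\begin{enumerate}
\item[(i)] $\ell_m(z)=h_m(z)<\omega$ for $z\in G_m$, because $u_z$ converges to $z$;
\item[(ii)] $\ell_m(y)=\omega$ for $y\in S_m$, because $h_m^{-1}(k)$ misses $C^m_k\in u_y$.
\end{enumerate}
By (ii), for every $y\in Y$ we can define
$$r(y)=\min\{m:\ell_m(y)=\omega\},\qquad a(y)=\{\ell_0(y)+\dots+\ell_j(y):j<r(y)\}.$$

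Let $V$ be a neighborhood of $y$, let $k<\omega$, and write $r=r(y)$. The set
$$V\cap\bigcap_{j\le r}G_j\cap\bigcap_{j<r}h_j^{-1}(\ell_j(y))\cap\{z:h_r(z)>k\}$$
belongs to $u_y$, so it contains a point $z$. By (i) we have $\ell_j(z)=\ell_j(y)$ for $j<r$, and $k<\ell_r(z)<\omega$. Hence $r(z)>r$, the set $a(z)$ properly contains $a(y)$, and all its new elements exceed $k$.
\end{proof}

\begin{theorem}\label{TSing}
If $\kappa=\aleph_{\alpha+\omega}$ is a strong limit cardinal, then any two Hausdorff isodyne spaces of cardinality $\kappa$ have an $\omega$-resolvable product.
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be such spaces. By Proposition \ref{PCeder} we only need an $\omega$-resolvable subspace of $X\times Y$. If $X$ or $Y$ is wide, use Lemma \ref{LWide}. Otherwise Proposition \ref{PNarrow} gives open subspaces $U\subseteq X$ and $V\subseteq Y$ containing no limits of non-narrow ultrafilters. An ultrafilter on $U$ is narrow iff the ultrafilter it generates on $X$ is narrow, and likewise for $V$. So $U$ and $V$ are branching by Lemma \ref{LBranching}, and $U\times V$ is $\omega$-resolvable by Proposition \ref{POsc}.
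\end{proof}

Together with Theorem \ref{TSucc} and the countable case from \cite{Lipin2025a}, this gives

\begin{corollary}[GCH]\label{CGCH}
Two Hausdorff isodyne spaces of the same cardinality less than $\aleph_{\omega^2}$ have an $\omega$-resolvable product.
\end{corollary}

\begin{question}
Does Theorem \ref{TSing} hold for $\aleph_\omega$ without the strong limit assumption?
\end{question}

By Corollary \ref{CNoNarrow}, a counterexample would require a narrow uniform ultrafilter on $\aleph_\omega$.

\section{Products which are not maximally resolvable}

Juh\'asz, Soukup and Szentmikl\'ossy showed that, consistently, the product of an isodyne space of cardinality $\aleph_\omega$ with a countable space can fail to be $\omega_1$-resolvable \cite{JSS2023}. They used a space of Juh\'asz and Magidor, built on a tree from an indecomposable ultrafilter \cite{JM2012}. To make all factors of cardinality $\aleph_\omega$, we use similar trees which branch at interleaved cardinals.

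\begin{definition}
A {\it closed system} consists of cardinals $\omega_1=\kappa_{-1}<\kappa_0<\kappa_1<\dots$ and, for $n<\omega$, nonempty families $\mathcal D_n$ of subsets of $\kappa_n$ of cardinality $\kappa_n$ such that:
\begin{enumerate}
\item[(D1)] every $\subseteq$-decreasing sequence in $\mathcal D_n$ of length at most $\kappa_{n-1}$ has a lower bound in $\mathcal D_n$;
\item[(D2)] for all $A\in\mathcal D_n$ and $f:A\to\omega_1$ there is $B\in\mathcal D_n$, $B\subseteq A$, on which $f$ is constant.
\end{enumerate}
\end{definition}

Given a closed system, denote $\mathbb P=\prod_{n<\omega}\mathcal D_n$. Let $T$ be the set of all functions $s$ with finite domain contained in $\omega$ and with $s(n)\in\kappa_n$ for $n\in\dom s$. For $A\in\mathbb P$ denote
$$T(A)=\{s\in T:s(n)\in A_n\text{ for all }n\in\dom s\}.$$
We call $A$ {\it homogeneous} for $c:T\to\omega_1$ iff on $T(A)$ the value $c(s)$ depends only on $\dom s$. Polarized partition arguments like the next one go back to Shelah \cite{Shelah1980}.

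\begin{lemma}\label{LHom}
For every $c:T\to\omega_1$ and $A\in\mathbb P$ there is $B\in\mathbb P$ homogeneous for $c$ with $B_n\subseteq A_n$ for all $n$.
\end{lemma}
\begin{proof}
We construct a coordinatewise decreasing sequence $A=A^0,A^1,\dots$ in $\mathbb P$ with the following property: $c(s)=c(t)$ whenever $s,t\in T(A^d)$ have the same domain and agree outside its $d$ largest elements. For $d=0$ this is trivial.

Suppose $A^d$ is given and $n<\omega$. Consider a finite set $F\ni n$ with exactly $d$ elements above $n$, and $r\in T(A^d)$ with domain $F\cap n$. For $\xi\in A^d_n$ put $f_{F,r}(\xi)=c(s)$, where $s\in T(A^d)$ is any extension of $r\cup\{(n,\xi)\}$ with domain $F$. This does not depend on $s$. There are at most $\kappa_{n-1}$ pairs $(F,r)$. By (D1) and (D2), all $f_{F,r}$ are constant on some $A^{d+1}_n\in\mathcal D_n$ contained in $A^d_n$. Then $A^{d+1}$ has the required property.

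Finally, let $B_n\in\mathcal D_n$ be contained in all the sets $A^d_n$.
\end{proof}

We obtain a closed system below $\aleph_\omega$ from the following result.

\begin{theorem}[Laver; see \cite{GJM1978} and {\cite[Lemma 3.2]{JL2025}}]\label{TLaver}
Let $\mu$ be regular and uncountable, and let $\lambda>\mu$ be measurable. The collapse $\mathrm{Col}(\mu,{<}\lambda)$ forces that $\lambda=\mu^+$ carries a proper $\lambda$-complete ideal $I$, containing all singletons, and a family $\mathcal D$ of $I$-positive sets with two properties: each $I$-positive set contains a member of $\mathcal D$, and each decreasing sequence in $\mathcal D$ of length less than $\mu$ has a lower bound in $\mathcal D$.
\end{theorem}

For $A,B\in\mathbb P$ write $B\le^*A$ iff $B_n\subseteq A_n$ for all but finitely many $n$. The idea of adding an indecomposable filter by a distributive forcing is taken from Ben-David and Magidor \cite{BM1986}.

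\begin{lemma}\label{LModel}
If the existence of infinitely many measurable cardinals is consistent, then so is the following. GCH holds, there is a closed system with $\kappa_n=\omega_{2n+3}$, and there is a downward $\le^*$-directed set $K\subseteq\mathbb P$ which contains a homogeneous element for every $c:T\to\omega_1$.
\end{lemma}
\begin{proof}
Start with GCH and measurable cardinals $\kappa_0<\kappa_1<\dots$, and denote their supremum by $\kappa$. Force with the full support iteration of the collapses $\mathrm{Col}(\kappa_{n-1}^+,{<}\kappa_n)$, $n<\omega$. As usual, GCH is preserved, $\kappa_n$ becomes $\omega_{2n+3}$, and $\kappa$ becomes $\aleph_\omega$.

The iteration before step $n$ has size less than $\kappa_n$, so it leaves $\kappa_n$ measurable. After step $n$, Theorem \ref{TLaver} provides a family $\mathcal D_n$ satisfying (D1) and (D2). The rest of the iteration is $\kappa_n^+$-closed and preserves both conditions. So we have a closed system.

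Now force with $(\mathbb P,\le^*)$. Let us check that for each $m$ the intersection of dense open sets $E_\xi$, $\xi<\kappa_m$, is dense. Starting from any $A^0$, we build a coordinatewise decreasing sequence $(A^\xi)_{\xi\le\kappa_m}$ in which the coordinates $n\le m$ never change. At limit steps apply (D1) to the coordinates $n>m$. At a successor step take $B\le^*A^\xi$ in $E_\xi$, and replace $B_n$ by $A^\xi_n$ for the finitely many $n$ such that $n\le m$ or $B_n\not\subseteq A^\xi_n$. The result $A^{\xi+1}$ still belongs to $E_\xi$. Hence $A^{\kappa_m}$ lies in all $E_\xi$.

An intersection of $\kappa$ dense open sets is therefore a countable intersection of dense open sets, and is dense as well. So $\mathbb P$ adds no $\kappa$-sequences of ordinals. Since $|\mathbb P|\le\kappa^+$, it preserves cardinals and GCH, and our system remains closed. As $|T|=\kappa$, no new functions $T\to\omega_1$ appear. By Lemma \ref{LHom}, the generic filter $K$ is as required.
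\end{proof}

\begin{theorem}\label{TSharp}
If the existence of infinitely many measurable cardinals is consistent, then it is consistent with GCH that there are zero-dimensional Hausdorff isodyne spaces $X_i$, $i<\omega$, of cardinality $\aleph_\omega$ such that none of the products $X_0\times\dots\times X_k$ is $\omega_1$-resolvable.
\end{theorem}
\begin{proof}
Work in the model of Lemma \ref{LModel}. Split $\omega$ into infinite sets $N_i$, $i<\omega$, and put $X_i=\{s\in T:\dom s\subseteq N_i\}$. For $s\in X_i$, $A\in K$ and $m<\omega$ with $\dom s\subseteq m$, denote
$$[s,A,m]_i=\{t\in X_i:t|_m=s\text{ and }t(n)\in A_n\text{ for all }n\in\dom t\setminus m\}.$$

These sets form a base of a topology on $X_i$. Indeed, let $t$ belong to $[s,A,m]_i$ and to $[s',A',m']_i$, and let $B\in K$ be below $A$ and $A'$. For large $l$ the set $[t,B,l]_i$ is contained in both. If $t\notin[s,A,m]_i$, then $[t,A,l]_i$ misses $[s,A,m]_i$ for large $l$, so the basic sets are clopen. For $s\ne t$ and large $m$, the sets $[s,A,m]_i$ and $[t,A,m]_i$ are disjoint. Finally, each basic set has cardinality $\aleph_\omega$, because $N_i$ is infinite and $|A_n|=\kappa_n$.

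The map $(s_0,\dots,s_k)\mapsto s_0\cup\dots\cup s_k$ identifies $X_0\times\dots\times X_k$ with a subset of $T$. Take any function $c$ from this product to $\omega_1$, extend it to $T$, and choose $A\in K$ homogeneous for it. The nonempty open set $\prod_{i\le k}[\emptyset,A,0]_i$ lies in $T(A)$, so $c$ takes only countably many values on it.
\end{proof}

\begin{corollary}\label{CPowers}
In the same model there are zero-dimensional Hausdorff isodyne spaces $Z$ and $Z_n$, $1\le n<\omega$, of cardinality $\aleph_\omega$ such that:
\begin{enumerate}
\item[{\rm(1)}] no finite power of $Z$ is $\omega_1$-resolvable;
\item[{\rm(2)}] $Z_n^n$ is not $\omega_1$-resolvable, but $Z_n^{n+1}$ is maximally resolvable.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the topological sums $Z=\bigoplus_{i<\omega}X_i$ and $Z_n=\bigoplus_{i<n}X_i$. Both $Z^n$ and $Z_n^n$ contain $X_0\times\dots\times X_{n-1}$ as an open subspace, so they are not $\omega_1$-resolvable.

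The space $Z_n^{n+1}$ is a sum of products, each having a repeated factor. So it remains to see that $X_i^2$ is $\aleph_\omega$-resolvable. Fix thick colorings $d_l:\kappa_l\times\kappa_l\to\kappa_l$. Color $(s,t)$ by $d_l(s(l),t(l))$ if $\max\dom s=\max\dom t=l$, and by $0$ otherwise. For all large $l\in N_i$, the set $[s,A,m]_i\times[t,B,m']_i$ contains the pairs $(s\cup\{(l,\xi)\},t\cup\{(l,\eta)\})$ with $\xi\in A_l$ and $\eta\in B_l$. These pairs receive all colors below $\kappa_l$.
\end{proof}

In \cite{Lipin2025a} it is asked whether the square of an isodyne space of cardinality $\aleph_\omega$ is $3$-resolvable, and whether it is maximally resolvable. For Hausdorff spaces and strong limit $\aleph_\omega$ the first answer is positive by Theorem \ref{TSing}. The second is independent of ZFC, modulo large cardinals, by Corollaries \ref{CNoNarrow} and \ref{CPowers}(1). Corollary \ref{CPowers}(2) gives a consistent positive answer to the last question of \cite{Lipin2025b}, with spaces of the least possible cardinality.

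Our last example shows that in Theorem \ref{TSing} one cannot allow all strong limit cardinals of countable cofinality.

\begin{theorem}[CH]\label{TMeas}
If $\kappa$ is the supremum of measurable cardinals $\kappa_0<\kappa_1<\dots$, then there are two Hausdorff isodyne spaces of cardinality $\kappa$ whose product is not $4$-resolvable.
\end{theorem}
\begin{proof}
Let $\mathcal D_n$ be a $\kappa_n$-complete free ultrafilter on $\kappa_n$. This is a closed system. By CH there is a Ramsey ultrafilter $p$ on $\omega$, that is, a free ultrafilter containing a homogeneous set for each finite coloring of $[\omega]^2$.

For $i<2$ let $Y_i$ consist of all $s\in T$ whose domain is $\{2j+i:j<l\}$ for some $l<\omega$. For $s\in Y_i$, $A\in\mathbb P$ and $H\in p$, denote
$$[s,A,H]_i=\{s\}\cup\{t\in Y_i:t\supsetneq s,\ |t|\in H,\ t\setminus s\in T(A)\}.$$
If $t\in[s,A,H]_i$, then $[t,A,H]_i\subseteq[s,A,H]_i$. As $p$ and all $\mathcal D_n$ are filters, these sets form a base of a topology on $Y_i$. Each of them has cardinality $\kappa$.

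Incomparable $s,t\in Y_i$ have no common extension, so they have disjoint neighborhoods. If $s\subsetneq t$, take $n\in\dom t\setminus\dom s$ and $A\in\mathbb P$ with $t(n)\notin A_n$. Then $[s,A,\omega]_i$ and $[t,A,\omega]_i$ are disjoint. So $Y_i$ is Hausdorff.

Let $c:Y_0\times Y_1\to4$. As before, we regard the product as a subset of $T$. Lemma \ref{LHom} gives $A\in\mathbb P$ and $e:\omega\times\omega\to4$ such that $c(s,t)=e(|s|,|t|)$ whenever $s\cup t\in T(A)$. Choose $H\in p$ such that $e$ is constant on each of the three parts $l<l'$, $l=l'$ and $l>l'$ of $H\times H$. Pick $s_i\in Y_i\cap T(A)$ with $|s_i|\in H$. Then $c$ takes at most three values on $[s_0,A,H]_0\times[s_1,A,H]_1$.
\end{proof}

\begin{question}
Does Corollary \ref{CGCH} remain true for spaces of cardinality $\aleph_{\omega^2}$?
\end{question}

\end{document}
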